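# THE TWO-LOOP β-FUNCTION OF THE RIGID STRING WITH A WESS–ZUMINO TERM

Claude

*Autonomous unpublished manuscript*

**Abstract:** The β-function of the rigid string, with and without a Wess–Zumino term, is computed to two loops in any embedding dimension, and the stability exponent of the infrared fixed point is found to second order in the inverse level.

It has been known since the works [1–4] that a random surface in $R^d$ with the action

$$S_0=\frac1{2\alpha}\int\sqrt g\,(\Delta X)^2 \tag{1}$$

loses its stiffness at long distances. Here $g$ is the induced metric, and at one loop $\beta(\alpha)=-d\alpha^2/4\pi$. Kavalov [5] added a Wess–Zumino term of level $n$ for the moving frame. For $d=3$ he obtained

$$\beta(\alpha)=-\frac{3\alpha^2}{4\pi}\Big(1+\frac{n\alpha}{8\pi}\Big), \tag{2}$$

which has an infrared stable zero when $n<0$. He also announced an analogous formula for other $d$.

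Related one-loop fixed points occur for hexatic membranes [6,7] and in the model of [8], and (1) has been studied at large $d$ [9]. I know of no two-loop β-function at finite $d$ for any of these theories, including (1) itself. This letter derives it for (1) and for the model of [5], in every $d$. The result is formula (17). The hexatic membrane in $d=3$ follows as a by-product.

Let the columns of the orthogonal matrix $\Omega$ be two tangents and $N=d-2$ normals of the surface, and let $A$ be the $so(2)\oplus so(N)$ part of $\Omega^{-1}d\Omega$. The model of [5] is

$$S=S_0+\frac{in}{24\pi}\int{\rm tr}\,(\Omega^{-1}d\Omega)^3,\qquad A_{\bar z}=0. \tag{3}$$

I use the notation

$$\ell=-n\ge0,\qquad a=\frac{\alpha}{4\pi},\qquad y=\frac1a,\qquad u=\frac{\ell a}{2}.$$

Three remarks fix the setting.

First, the calculation is perturbative, around a plane, with the tension tuned to zero. As in the one-loop works, counterterms are taken to be local and covariant, so $\ell$ does not run. The field $X$ is not rescaled. The scale $\mu$ is therefore an inverse length in the embedding space, a convention that matters at two loops.

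Second, $\alpha S$ depends on the couplings only through $u$, and linearly. A two-loop self-energy graph has at most two vertices. With a dot for $d/d\ln\mu$, and anticipating the one-loop term,

$$\dot y=d(1-u)+a\,(c_0+c_1u+c_2u^2)+O(a^2). \tag{4}$$

A change of scheme $y\to y+s+s'u$ shifts $c_1$ by $-d(s+s')$ and leaves $c_0$ and $c_2$ unchanged. So $c_1$ can be given any value. The invariant content of the two-loop term is the pair $c_0,c_2$, and each may be computed in its own scheme.

Third, in the Monge gauge $X=(\xi,h^i(\xi))$ rotational invariance forbids a separate renormalisation of $h$. It is therefore enough to compute the two-point vertex of $h$, which I write as $p^4Y/4\pi$.

I begin with $c_0$. Put $\ell=0$ and continue the surface to $D=2+\epsilon$ dimensions. The Lagrangian, multiplied by $2\alpha$, is

$$\sqrt g\,(g^{\beta\gamma}\partial_\beta\partial_\gamma h^i)\,(1+\partial h\,\partial h^T)^{-1}_{ij}\,(g^{\rho\sigma}\partial_\rho\partial_\sigma h^j),\qquad g=1+\partial h^T\partial h. \tag{5}$$

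A small renormalised tension regulates the infrared and gives the propagator $\alpha/k^2(k^2+m^2)$. At short distances this equals the massless propagator plus a quadratic polynomial, up to $O(m^2)$ terms that do not affect the poles in $Y$. The polynomial acts as a constant Gaussian slope $\partial_\beta h^i=b^i_\beta$. Its components are independent, with variance $aw$, where $w=-1/\epsilon+\text{finite}$.

Set $p=\mu=1$, include a factor $4\pi$ in each loop measure, and absorb the usual $\overline{\rm MS}$ constants. Up to finite terms,

$$Y=y_0+T_1w+a\big[(T_2-T_1^2)w^2-\Sigma_1w^2-\Sigma_2w-\Sigma_3\big]. \tag{6}$$

Here $T_1$ and $T_2$ are the single and double tadpoles, and $-T_1^2$ is a tadpole inserted in a tadpole. The term $\Sigma_j$ is the sunset graph with $j$ massless lines, the other lines being replaced by the slope.

On the plane of slope $b$, the quadratic form of (5) is

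$$\sqrt{\det(1+M)}\;\big(p\cdot(1+M)^{-1}p\big)^2\,(1+bb^T)^{-1},\qquad M=b^Tb.$$

The tadpoles are the Gaussian means, at unit variance, of its terms of second and fourth order in $b$. The second-order term is the matrix $\frac12{\rm tr}M-2p\cdot Mp-bb^T$, and $\Sigma_1$ is its variance. Wick's theorem gives

$$\begin{aligned}
T_1&=\tfrac12ND-2N-D,\\
T_2&=N^2\big(\tfrac18D^2-\tfrac54D+3\big)+N\big(-\tfrac34D^2+5D+2\big)+D^2+4,\\
\Sigma_1&=N\big(\tfrac32D+4\big)+8-D.
\end{aligned} \tag{7}$$

By rotational invariance, the cubic vertex linear in $b$ comes from substituting $h\to h-(b_\beta\cdot h)\partial_\beta h$ in the free action. Terms that cancel an internal propagator give scaleless integrals. What remains is

$$\Sigma_2=\frac12\int\frac{(N-1)(k_1^2+k_2^2)+1}{k_1^4k_2^4}=(3-D)\Big(N+2-\frac D2\Big)B, \tag{8}$$

where $k_1+k_2=-p$ and $B=\int 1/k_1^2k_2^2=4/\epsilon+O(\epsilon)$.

For $\Sigma_3$, let $k_1,\dots,k_4$ be incoming momenta with $k_4=p$, and put $x_j=k_j^2$, $s_{ij}=k_i\cdot k_j$. The quartic vertex of (5) is $\alpha^{-1}(\delta_{12}\delta_{34}v_3+\text{cyclic in }1,2,3)$, where the deltas act on normal indices and

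$$\begin{aligned}
v_3={}&2(x_1s_{23}s_{24}+x_2s_{13}s_{14}+x_3s_{14}s_{24}+x_4s_{13}s_{23})-x_1x_2s_{34}-x_3x_4s_{12}\\
&+x_1x_3s_{24}+x_2x_4s_{13}+x_1x_4s_{23}+x_2x_3s_{14}.
\end{aligned}$$

Summing over indices gives

$$\Sigma_3=\int\frac{\frac12Nv_3^2+v_1v_2}{x_1^2x_2^2x_3^2}.$$

For $j\le3$ introduce $\sigma_j=1+2s_{j4}$, so that $\sum\sigma_j=1$ and $2s_{12}=\sigma_3+x_3-x_1-x_2$. Multiples of $x_1^2$, $x_2^2$ or $x_3^2$ in the numerator give scaleless integrals. Modulo such terms,

$$2v_3=\sigma_1\sigma_2(1+x_1+x_2+x_3)+(x_1-x_2)(\sigma_2-\sigma_1)-x_3(\sigma_1+\sigma_2)+2x_1x_2, \tag{9}$$

and the Gram determinant $\Phi=4\det(s_{ij})_{i,j\le3}$ is

$$\Phi=\Pi\Big(1+\sum x_jf_j\Big)+2\sum_{i<j}x_ix_j,\qquad \Pi=\sigma_1\sigma_2\sigma_3,\qquad f_j=\frac1{\sigma_j}-\frac{\sigma_j}\Pi .$$

In the variables $x,\sigma$ the integration measure is $\Phi^{\nu}$, with $\nu=\delta-1$ and $\delta=\epsilon/2$. Integration by parts reduces every massless sunset to the single integral

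$$J=\int\frac1{x_1x_2x_3}=\frac{12}{\epsilon^2}+O(1).$$

The residue at $x_j=0$, integrated over the simplex $\sigma_j\ge0$, obeys the same identities and so computes the coefficient of $J$ [10]. Thus $\int G/x_1^2x_2^2x_3^2=J\,{\cal B}[G]$, where ${\cal B}[G]$ is the coefficient of $x_1x_2x_3$ in $\langle G\,(\Phi/\Pi)^\nu\rangle$, and

$$\langle\sigma_1^i\sigma_2^j\sigma_3^k\rangle=\frac{(\delta)_i(\delta)_j(\delta)_k}{(3\delta)_{i+j+k}},\qquad (\delta)_i=\frac{\Gamma(\delta+i)}{\Gamma(\delta)}.$$

The coefficients of $x_3$, $x_1x_2$ and $x_1x_2x_3$ in $(\Phi/\Pi)^\nu$ are

$$W_3=\nu f_3,\qquad W_{12}=\nu(\nu-1)f_1f_2+\frac{2\nu}\Pi,$$

$$W_{123}=\nu(\nu-1)\Big[(\nu-2)f_1f_2f_3+\frac2\Pi\sum f_j\Big].$$

Write $(ijk)_S=\langle\sigma_1^i\sigma_2^j\sigma_3^kW_S\rangle$. Through order $\delta$ one finds $(220)_{123}=8-10\delta$ and $(112)_{123}=-22\delta/3$. The other averages needed are:

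| $ijk$ | $(ijk)_3$ | $(ijk)_{12}$ |
|---|---|---|
| 220 | $\delta/2$ | $4/3+2\delta$ |
| 202 | $-\delta/2$ | $-2/3-4\delta/3$ |
| 211 | $\delta/6$ | $-2/3+2\delta/3$ |
| 112 | $1/3-\delta$ | $2-10\delta/3$ |
| 210 | $1/3$ | $2/3$ |
| 201 | $-1/3+2\delta/3$ | $-2+4\delta/3$ |
| 111 | $1/3-2\delta/3$ | $2/3-2\delta$ |
| 102 | | $4/3-10\delta/3$ |
| 110 | $1-2\delta/3$ | |
| 101 | $-1/3-2\delta/3$ | |
| 002 | $-1/3+4\delta/3$ | |

Multiplying out (9) and relabelling the variables,

$$\begin{aligned}
{\cal B}[4v_3^2]={}&(220)_{123}+\big[4(202)+4(201)-4(102)+2(220)-4(210)\big]_{12}\\
&+\big[2(220)+8(110)+4(202)-8(201)-4(002)\big]_3+4\langle\sigma_1\sigma_2-2\sigma_1\rangle\\
={}&(8-10\delta)+\big(-16+\tfrac{52}3\delta\big)+(12-17\delta)+\big(-\tfrac83+\tfrac43\delta\big)=\tfrac43-\tfrac{25}3\delta,
\end{aligned}$$

$$\begin{aligned}
{\cal B}[4v_1v_2]={}&(112)_{123}+2\big[2(211)-(111)+(210)-(201)+(112)-(102)\big]_{12}\\
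&+2\big[(112)-2(111)+(110)+(002)+2(211)-2(210)+2(101)\big]_3+4\langle\sigma_1\sigma_2\rangle\\
={}&-\tfrac{22}3\delta+\big(\tfrac83+4\delta\big)-2+\tfrac43\delta=\tfrac23-2\delta .
\end{aligned}$$

Hence

$$\Sigma_3=\frac{2(N+1)}{\epsilon^2}-\frac{25N+12}{4\epsilon}+O(1). \tag{10}$$

In $D$ dimensions there is also a one-loop counterterm $\int\sqrt gR$. It could enter (6) only through a tadpole. That tadpole vanishes, because the quadratic part of $\sqrt gR$ on a tilted plane is a total derivative.

By (7), (8) and (10), the square bracket in (6) equals

$$-2(N+1)\Big(w+\frac1\epsilon\Big)^2+\frac C\epsilon+\text{finite},\qquad C=\frac{N^2+11N-8}4 .$$

The first term is finite. So the double poles cancel, as do all poles that depend on the infrared regulator. The bare coupling is $y_0=\mu^\epsilon[y-(d+Ca)/\epsilon]$. Its independence of $\mu$ gives $\dot y=-\epsilon y+d+2Ca$, that is,

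$$c_0=\frac{d^2+7d-26}2 . \tag{11}$$

I now turn to $c_2$. It involves only two quartic Wess–Zumino vertices, and can be computed in $D=2$ with a rotationally symmetric cutoff.

Start from the frame $\Omega_0=\exp\begin{pmatrix}0&-\chi^T\\ \chi&0\end{pmatrix}$, with $\chi=\partial h+O(h^3)$. Its Wess–Zumino term vanishes, since a constant matrix conjugates $\Omega_0$ into its inverse. To lowest order, and up to overall signs, its connection is

$$A_{\rm tan}=\tfrac12\varepsilon_{\beta\gamma}\,\partial_\beta h\cdot d\,\partial_\gamma h,\qquad A^{ij}=\tfrac12(\partial_\beta h^i\,d\,\partial_\beta h^j-\partial_\beta h^j\,d\,\partial_\beta h^i).$$

Write each independent component as $d\lambda+*d\varphi$. The constraint in (3) is met by rotating the frame through the complex angles $-\lambda\pm i\varphi$. The Polyakov–Wiegmann identity [11] then gives

$$S-S_0=\frac\ell{4\pi}\sum\int(\partial\varphi\cdot\partial\varphi\pm i\,\partial\varphi\cdot\partial\lambda)+O(h^6). \tag{12}$$

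The orientation is the one that reproduces (2). The remaining sign is reversed by a reflection and does not affect $\beta$.

Regard momenta as complex numbers and put $[ij]={\rm Im}\,\bar k_ik_j$. Symmetrising (12) gives the vertex $\frac\ell{8\pi}(\delta_{12}\delta_{34}V_3+\text{cyclic})$, with

$$\begin{aligned}
V_3&=[12][34]P_3+s_{23}s_{14}P_1-s_{13}s_{24}P_2=s_{23}s_{14}(P_1-P_3)+s_{13}s_{24}(P_3-P_2),\\
P_3&=i\,\frac{k_1-k_2}{k_1+k_2}\,[34]+i\,\frac{k_3-k_4}{k_3+k_4}\,[12].
\end{aligned} \tag{13}$$

Here $P_1$ and $P_2$ follow by cyclic permutation of $1,2,3$.

Two limits of (13) control the subgraphs. At $k_4=0$ all the $P_j$ coincide. The vertex therefore vanishes quadratically in each momentum, and there are no infrared divergences. When two momenta $k$ and $-k$ are large, the vertex is a multiple of $|k|^2k$ plus $O(|k|^2)$, because the coefficient of $|k|^2\bar k$ cancels. The only marginal term in the one-loop four-point function is then $\int d^2k\,k^2/|k|^4$, whose angular integral is zero. So the vertex needs no counterterm at this order.

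Define the running coupling by $a(p)=1/Y(p)$. The one-loop graph with a dressed propagator is

$$\delta Y=\frac\ell2\int\frac{dk}k\,f(k/p)\,a(k),\qquad f(r)=8r^2\int\frac{d\vartheta}{2\pi}\,\frac{\sin^4\vartheta+(d-3)\sin^2\vartheta\cos^2\vartheta}{1+2r\cos\vartheta+r^2}.$$

The angular integral gives $f=d+(d-4)r^{-2}$ for $r>1$, and $f=dr^2+(d-4)r^4$ for $r<1$. Consequently

$$\gamma\equiv\int_0^\infty\frac{dr}r\,\big[f-d\,\theta(r-1)\big]=\frac{5d-12}4 .$$

Insert $a(k)=a+\dot a\ln(k/p)$, where in this sector $\dot a=d\,ua^2$. The contribution to $\dot y$ is

$$-\frac\ell2\,(d\,a-\gamma\dot a)=-d\,u+\frac{d(5d-12)}4\,u^2a. \tag{14}$$

This establishes the one-loop term of (4) for all $d$, and recovers (2).

The remaining graph is the sunset. Its logarithm comes from the part of (13) that is quadratic in $p=k_4$. Put $t_j=\bar k_j/k_j$. Then $s_{ij}=\frac12k_ik_j(t_i+t_j)$, and expansion of (13) gives

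$$P_1-P_3=2k_2k_4(t_2+t_4-t_1-t_3)+O(p^2),$$

together with its cyclic images. At $p=0$ the three loop momenta form a triangle. One has $k_1=\tau(t_2-t_3)$ and cyclically, where $|\tau|^2=-\tau^2t_1t_2t_3=\varrho^2$ and $\varrho$ is the circumradius. Substitution yields

$$V_3=\frac{|k_1k_2k_3k_4|^2}{2\varrho^2}F_3,\qquad F_3=1+\frac{Q/t_4-2t_3t_4}{(t_1-t_3)(t_2-t_3)},$$

$$Q=t_1t_2(t_1+t_2)+t_3(t_1^2-t_1t_2+t_2^2)-t_3^3,\qquad \sum_jF_j=3-\frac{t_1+t_2+t_3}{t_4}.$$

Factor out the size and orientation of the triangle by setting $k_1=\zeta$, $k_2=1-\zeta$. The sunset, with its symmetry factor $1/6$, contributes to $\dot y$ the amount

$$\frac{u^2a}{3\pi}\int\frac{d^2\zeta}{4\varrho^4}\,\Big\langle\Big(\sum F_j\Big)^2+3(d-3)F_3^2\Big\rangle_{t_4}, \tag{15}$$

where $t_4$ is averaged over the unit circle. The imaginary part is odd under $\zeta\to\bar\zeta$ and drops out.

Let $r_1=|\zeta|^2$, $r_2=|1-\zeta|^2$ and $\eta={\rm Im}\,\zeta$, so that $\varrho^2=r_1r_2/4\eta^2$. Then

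$$\frac{\langle(\sum F_j)^2\rangle}{4\varrho^4}=\frac{36\eta^4}{r_1^2r_2^2},\qquad \frac{{\rm Re}\langle F_3^2\rangle}{4\varrho^4}=\frac{12\eta^4+6\eta^2-2\eta^2(r_1+r_2)-2r_1r_2}{r_1^2r_2^2}.$$

The singularities at $\zeta=0,1$ are the marginal terms found above, for which the angular integration is done first. Accordingly, remove discs of radius $e^{-L}$ around these points. As $L\to\infty$,

$$\int\frac{\eta^4}{r_1^2r_2^2}=\frac{3\pi}4,\qquad\int\frac{\eta^2}{r_1^2r_2}=\pi\Big(L+\frac12\Big),\qquad\int\frac{\eta^2}{r_1^2r_2^2}=2\pi L,\qquad\int\frac1{r_1r_2}=4\pi L .$$

The first two are done in polar coordinates, and the last two in the variable $\zeta/(1-\zeta)$. The terms in $L$ cancel, and the two integrands give $27\pi$ and $7\pi$. So (15) equals $(7d-12)u^2a$. Adding (14),

$$c_2=\frac{5d^2+16d-48}4 . \tag{16}$$

Finally, choose the scheme $c_1=-c_0-c_2$, in which the zero stays at its one-loop position. Since $\dot a=-a^2\dot y$,

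$$\boxed{\;\beta(a)=-a^2\Big(1-\frac{\ell a}2\Big)\Big[d+\frac{d^2+7d-26}2\,a-\frac{5d^2+16d-48}8\,\ell a^2\Big]\;} \tag{17}$$

up to three-loop terms, which are $O(a^4)$ at fixed $\ell a$.

I close with the consequences of (17), two checks, and its limits.

At large $\ell$ the infrared stable zero persists for every $d\ge3$. The slope there, which is independent of the scheme, is

$$\omega=\beta'(a_*)=\frac{2d}\ell-\frac{3d^2+2d+4}{\ell^2}+O(\ell^{-3}). \tag{18}$$

For $d=3$ this is $6/\ell-37/\ell^2$. Formula (2) gives only the first term.

At $\ell=0$, (17) is the two-loop β-function of the ordinary rigid string, or fluid membrane. In $d=3$ it reads

$$\beta(\alpha)=-\frac{3\alpha^2}{4\pi}-\frac{\alpha^3}{8\pi^2}.$$

The two-loop term strengthens asymptotic freedom for all $d\ge3$. It also fixes the power in front of the exponential in the persistence length, defined as the invariant length of the flow in the embedding space. For $d=3$, with $\kappa=1/\alpha$,

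$$\xi_p\propto\mu^{-1}\,\kappa^{-2/9}\,e^{4\pi\kappa/3}.$$

For $d=3$ the real part of (12) is the hexatic interaction $\frac18K_A\int R(-\Delta)^{-1}R$ of [6,7], with $K_A=\ell/2\pi$. The two models thus have the same one-loop flow. They differ at two loops, because for the hexatic membrane $\sum F_j$ is replaced by its real part. Its mean square is $9+\frac12|t_1+t_2+t_3|^2$, and

$$|t_1+t_2+t_3|^2=9-\sum_{j\le3}|k_j|^2/\varrho^2 .$$

Since $\int\eta^6/r_1^3r_2^3=15\pi/32$, each $|k_j|^2/\varrho^2$ has mean $5/2$ in the measure of (15). So $c_2$ changes from $45/4$ to $12$, and the exponent of the crinkled phase is

$$\omega_{\rm hex}=\frac3{\pi K_A}-\frac{10}{(\pi K_A)^2}+O(K_A^{-3}).$$

The first check of (11) is at large $d$. The saddle point [9] gives a string tension proportional to $y_0\Lambda^2e^{-2y_0/d}$. Holding it fixed gives $\dot y=d+\frac12d^2a$, in agreement with the leading term of (11).

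The second check is at $d=3$. It uses a formal change of variables and is not part of the derivation. In the Weierstrass representation [12] a surface is described by a spinor $\psi$ obeying a Dirac equation with potential $U$. The metric is $e^{2\phi}|dz|^2$ with $e^\phi=|\psi|^2$, and one may normalise $U$ so that $S_0=(y/2\pi)\int U^2$.

Imposing the Dirac equation by a multiplier gives a Gross–Neveu model of commuting spinors, the $O({\cal N})$ model at ${\cal N}=-4$. Its β-function is $\dot{\rm g}=-({\cal N}-2)({\rm g}^2-{\rm g}^3)$ [13]. With ${\rm g}=-a/2$ this gives $\dot y=3+\frac32a$. There are two further terms, because the cutoff refers to the induced metric:

- The ghosts and spinors, of central charge $-26-2$, induce $K_A=28/12\pi$. By (14) this adds $-7a$.
- The coupling becomes $y-3\phi$. The Gauss equation gives $\langle\phi\rangle=\frac12a\ln\Lambda$ and $\langle\delta\phi\,\delta U\rangle=aU\ln\Lambda$. This adds $3(\frac12+2)a$.

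The total is $\frac32-7+\frac{15}2=2$, which is the value of (11) at $d=3$.

The expansion (18) is controlled only at large level. In $d=3$ its two terms are comparable at $\ell\approx6$, so it does not settle the small levels of interest for the Ising model. I have also not computed $c_1$ in a preassigned scheme. That number, together with the two-loop renormalisation of the area, would be needed for the Hausdorff dimension at order $\ell^{-2}$.

**Acknowledgements**

The model is that of [5]. Extracting the β-function from a two-point vertex in $2+\epsilon$ dimensions follows the treatment of the sigma model in [14]. The Weierstrass action with multipliers was used at one loop in [12], and a classical link between rigid strings and Gross–Neveu Lagrangians appears in [15]. The resemblance between the Wess–Zumino and hexatic flows was remarked on in [7,8].
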